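# A short proof of the shamrock formula and the dual of MacMahon's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler found a product formula for the number of lozenge tilings of a hexagon with a shamrock removed from its centre, and deduced a dual of MacMahon's theorem. We prove both results directly, for all values of the parameters, by cutting along two horizontal lines. The first cut turns the shamrock into a triangle. The second gives a determinant of moments, which splits into an even and an odd block. Taking factors out of the rows and columns reduces the count to a sum with one term. The proof uses no graphical condensation and assumes no earlier tiling formula.

## 1. Introduction

### 1.1. The theorem

Fix nonnegative integers $x,y,z,a,b,c,m$ with $y\equiv z\pmod 2$. This covers both parity cases of [1]. Put $M=m+a+b+c$ and
$$
p=p'=\tfrac{y+z}2,\qquad q=\lceil\tfrac{x+z}2\rceil,\quad q'=\lfloor\tfrac{x+z}2\rfloor,\qquad r=\lfloor\tfrac{x+y}2\rfloor,\quad r'=\lceil\tfrac{x+y}2\rceil .
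$$

Give the plane coordinates $(u,v,w)$ with $u+v+w=m$, so that the lines of the triangular lattice are those on which one coordinate is a fixed integer. The coordinate $u$ increases upwards, $v$ towards the lower left, and $w$ towards the lower right. The *shamrock* consists of the up-pointing *core* $\{u,v,w\ge0\}$ and the three down-pointing *lobes*
$$
\{v,w\le 0,\ u\le m+a\},\qquad \{u,w\le0,\ v\le m+b\},\qquad \{u,v\le 0,\ w\le m+c\}.
$$
The region $SC=SC_{x,y,z}(a,b,c,m)$ of [1] is obtained by removing the shamrock from the hexagon
$$
\begin{aligned}
-p-b-c&\le u\le m+a+p',\\
-q-a-c&\le v\le m+b+q',\\
-r-a-b&\le w\le m+c+r'.
\end{aligned}\tag{1}
$$
Clockwise from the top, its sides have lengths $x+a+b+c$, $y+m$, $z+a+b+c$, $x+m$, $y+a+b+c$, $z+m$.

Write $\tau(\cdot)$ for the number of lozenge tilings. Let $(t)_n=t(t+1)\cdots(t+n-1)$ and $\alpha=(M+1)/2$, and define
$$
H(n)=\prod_{i=0}^{n-1}i!,\qquad G(n)=\prod_{i=0}^{n-1}\lfloor i/2\rfloor!=H(\lfloor n/2\rfloor)\,H(\lceil n/2\rceil),
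$$
$$
E(n)=\prod_{i=0}^{n-1}(\alpha)_{\lceil i/2\rceil},\qquad \delta(n)=\prod_{i=0}^{n-1}(i+1)_m=\frac{H(n+m)}{H(n)H(m)} .
$$

**Theorem A** ([1, Theorems 2.1 and 2.2]). *We have $\tau(SC)=\Lambda\,\Phi$, where*
$$
\Lambda=\frac{\delta(p+b+c)\,\delta(q+a+c)\,\delta(r+a+b)}{\delta(a)\,\delta(b)\,\delta(c)\,\delta(p'+a)\,\delta(q'+b)\,\delta(r'+c)},
$$
$$
\Phi=\frac{H(M)\,G(x)G(y)G(z)\,G(x+y+z+2M)}{H(p+M)H(q+M)H(r+M)\,H(p')H(q')H(r')}\cdot\frac{E(x)E(y)E(z)\,E(x+y+z)}{E(x+y)E(x+z)E(y+z)} .
$$

This is a compact form of formulas (2.1) and (2.2) of [1]. The Appendix translates between the two notations.

Let $P(a,b,c)=\dfrac{H(a)H(b)H(c)H(a+b+c)}{H(a+b)H(a+c)H(b+c)}$ be MacMahon's product.

**Theorem B** (the dual of MacMahon's theorem, [1, Theorem 1.1]). *We have*
$$
\lim_{n\to\infty}\frac{\tau(SC_{n,n,n}(a,b,c,m))}{\tau(SC_{n,n,n}(a+b+c,0,0,m))}=P(a,b,m)\,P(a+b,c,m).
$$
*For $m=a+b+c$ this equals $P(a,b,c)\,P(a+b,b+c,c+a)$.*

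### 1.2. Previous proofs

Ciucu and Krattenthaler [1] use Kuo's graphical condensation [11] in two inductions. The first counts an auxiliary six-parameter family of regions, starting from the formulas of MacMahon and of Cohn, Larsen and Propp [10]. The second has three geometric base cases and two recurrences, each relating six regions. The full formula must be known in advance and checked against both recurrences.

The case $a=b=c=0$, a triangular hole, is due to Ciucu, Eisenkölbl, Krattenthaler and Zare [2], who proved it by long determinant evaluations. Rosengren [3] reproved and generalized it using Askey–Wilson polynomials and continuation in the parameters, with a separate argument for holes of odd size.

Ciucu, Lai and Rohatgi [4] reduced the shamrock to the triangle, again by condensation. Byun [5] gave a short lattice-path proof of a more general "flipping" theorem, and Lai [6] has recently given a weighted version. These theorems give only ratios of tiling numbers. For the count itself, Byun points to the condensation proof in [1], and Lai uses [3].

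The simplest complete proofs known to me are therefore that of [1], and Byun's reduction followed by the case $a=b=c=0$ of [1].

### 1.3. What is new

The theorems are known. The contribution is the proof, which has two steps.

1. **The reduction to a triangle takes one cut** (Section 3). The identity is an instance of Byun's flipping theorem. His proof embeds the region in a larger symmetric one and cuts along three lines. Here one line suffices, because the usual proof of the formula for a dented trapezoid still works when a bowtie is removed (Lemma 1).

2. **The triangular case is computed directly** (Section 4). This is the main simplification, since it replaces the part that the flipping theorems leave to other methods. The count is a determinant that depends on $x$ only through row and column factors, and at $x=0$ the count is a single term. Thus the determinant never has to be evaluated, and one argument covers all parities.

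The only tools are Vandermonde's determinant, the Cauchy–Binet formula and a one-variable sum, proved in Lemma 3. The product formula comes out of the computation and need not be guessed.

Several ingredients are borrowed. Summing a determinant over interlacing sets is a standard proof of the Gelfand–Tsetlin formula, stated for tilings in [10]. Comparing two sums term by term along a line is how Byun [7] and Fulmek [8] proved the shuffling theorem of Lai and Rohatgi [9]. Sums of squared Vandermonde products for a triangular hole occur in [2, 3]. The even–odd splitting of a moment determinant is classical for symmetric weights. Lemma 3 consists of special cases of the classical well-poised sums of Dixon and Dougall.

## 2. Trapezoids

A *position* is a unit segment of a horizontal lattice line. Positions on a line are labelled from left to right in steps of $1$. For sets of positions, put
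$$
\Delta(S)=\prod_{s<t\text{ in }S}(t-s),\qquad \Delta(S,T)=\prod_{s\in S,\,t\in T}|s-t| .
$$
If $T$ is an interval of $m$ positions and $S$ is an adjacent interval of $n$ positions, then
$$
\Delta(T)=H(m),\qquad \Delta(S,T)=\delta(n).\tag{2}
$$

Our trapezoids have two horizontal sides, the longer of which is the *base*. A *dent* is a removed unit triangle with a side on the base. A trapezoid with dents and no other holes can be tiled only if the number of dents equals its height, that is, its number of rows.

Removing $k$ consecutive unit triangles on one side of a horizontal line forces vertical lozenges in the rest of the triangle of side $k$ that they span. It is therefore equivalent to removing that whole triangle. We use this repeatedly.

We write $\det(g_1,\dots,g_k)_S$ for the determinant whose rows are $(g_1(s),\dots,g_k(s))$, with $s\in S$ in increasing order.

**Lemma 1.** *Take a trapezoid of height $n+a+m$ with its base at the bottom. Remove from it a bowtie, consisting of an up-pointing triangle of side $m$ standing on an interval $T$ of the base, and a down-pointing triangle of side $a$ standing on the apex of the first. Make dents at a set $S$ of $n+2a$ positions outside $T$. The number of tilings is*
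$$
\frac{\Delta(S,T)}{\delta(n+a)\,\delta(a)}\cdot\frac{\bigl|\det(1,s,\dots,s^{n+a-1},\ \chi,\chi s,\dots,\chi s^{a-1})_S\bigr|}{H(n+a)\,H(a)},\tag{3}
$$
*where $\chi(s)$ is $1$ to the right of the bowtie and $0$ to its left.*

For $m=0$ the first fraction is $1$. The second fraction does not involve $m$, and it is unchanged when all labels are shifted by a constant. For $a=m=0$, Vandermonde's determinant shows that a trapezoid of height $|S|$ with dents $S$ has
$$
\Delta(S)/H(|S|)\tag{4}
$$
tilings.

*Proof.* On every horizontal line, put the label $0$ just to the right of the northwest–southeast lattice line through the centre of the bowtie. Then $T=\{-m,\dots,-1\}$, and the top side of the bowtie is $A=\{0,\dots,a-1\}$.

For $X=\{t_1<\dots<t_j\}$ and $Y=\{s_1<\dots<s_{j+1}\}$, write $X\prec Y$ if $s_i<t_i\le s_{i+1}$ for all $i$. Take one row of the trapezoid, and remove the down-pointing unit triangles at $X$ and the up-pointing ones at $Y$. What remains has one tiling if $X\prec Y$, and none otherwise. Recording the positions crossed by vertical lozenges therefore identifies tilings with chains
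$$
\emptyset=X_0\prec\dots\prec X_n,\qquad X_n\sqcup A\prec X_{n+1}\prec\dots\prec X_{n+a+m}=S\cup T .
$$

Let $\nabla g(s)=g(s)-g(s-1)$. Then
$$
\sum_{X\prec Y}\det(\nabla g_1,\dots,\nabla g_j)_X=\det(1,g_1,\dots,g_j)_Y,\tag{5}
$$
as one sees by taking differences of consecutive rows on the right.

We use two families of functions. For $k\ge0$, let $B_k(s)=(s+1)_k/k!$. For every integer $k$, let $B_k^+(s)$ be the coefficient of $\xi^s$ in the power series $(1-\xi)^{-k-1}$. In both families $\nabla$ lowers the index by one. For $k\ge0$, the function $B_k^+$ equals $B_k$ on $s\ge0$ and vanishes on $s<0$.

By (5), the number of chains $X_0\prec\dots\prec X_n$ ending at a given $X_n$ is $\det(B_0,\dots,B_{n-1})_{X_n}$. The functions $B^+_{-1},\dots,B^+_{-a}$ vanish outside $A$, and on $A$ they form a triangular matrix with diagonal entries $\pm1$. Hence
$$
\det(B_0,\dots,B_{n-1},B^+_{-a},\dots,B^+_{-1})_Y
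$$
vanishes unless $Y$ has the form $X_n\sqcup A$. In that case it equals $\pm\det(B_0,\dots,B_{n-1})_{X_n}$.

The sign depends only on the number of elements of $X_n$ to the right of $A$. This number is the same for all chains ending at $S\cup T$. Indeed, it is fixed by balancing up- and down-pointing triangles in the part of the last $a+m$ rows to the right of the bowtie.

Applying (5) another $a+m$ times, we find that the number of tilings is
$$
\bigl|\det(B_0,\dots,B_{m+n+a-1},\,B^+_m,\dots,B^+_{m+a-1})_{S\cup T}\bigr| .
$$
On $T$, every column of index at least $m$ vanishes, while $B_0,\dots,B_{m-1}$ form a triangular matrix with diagonal entries $B_k(-1-k)=\pm1$. We may therefore delete these $m$ rows and columns.

For $k\ge m$, the polynomial $k!\,B_k(s)$ is $(s+1)_m$ times a monic polynomial of degree $k-m$. Take the factor $(s+1)_m$ out of each row and $1/k!$ out of each column, and then reduce the monic polynomials to powers of $s$. The row factors give $\pm\Delta(S,T)$. The column factors give $H(m)^2/\bigl(H(m+n+a)H(m+a)\bigr)$. This is (3). ∎

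**Cutting a hexagon.** Let a horizontal lattice line meet a hexagon. Together with the lines of the top, northwest and northeast sides, it bounds an *upper trapezoid*, with base $I_+$. Together with the lines of the other three sides, it bounds a *lower trapezoid*, with base $I_-$. The line meets the hexagon in $I_+\cap I_-$.

The part of the upper trapezoid outside the hexagon consists of at most two triangles standing on $I_+\setminus I_-$. So the upper part of the hexagon is equivalent to the upper trapezoid with dents at $I_+\setminus I_-$. Likewise, the lower part is equivalent to the lower trapezoid with dents at $I_-\setminus I_+$. Each lozenge crossing the line adds a dent to both trapezoids.

## 3. The first cut: from the shamrock to a triangle

Move the top and bottom boundary lines of the hexagon (1) down by $m$ rows, keeping the other four lines fixed. From the new hexagon remove the down-pointing triangle
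$$
\{u\le a,\ v\le m+b,\ w\le m+c\},
$$
which has side $M$. Call the resulting region $C$.

In the coordinates $(\bar u,\bar v,\bar w)=(u-a,\,v-m-b,\,w-m-c)$, whose sum is $-M$, the hole is $\{\bar u,\bar v,\bar w\le0\}$ and the hexagon is
$$
-p-M\le\bar u\le p',\qquad -q-M\le \bar v\le q',\qquad -r-M\le\bar w\le r' .
$$
Thus $C$ depends only on $x,y,z,M$.

**Proposition 2.** $\tau(SC)=\Lambda\,\tau(C)$.

*Proof.* Cut both regions along $u=0$. They have the same intervals $I_+$ and $I_-$. Let $T$ be the base of the core, and let $T'$ be its union with the top sides of the two lower lobes. The line meets the hole of $C$ in $T'$ as well. These intervals extend beyond $T$ by the following amounts.

| | to the left | to the right |
|---|---|---|
| $T'$ | $b$ | $c$ |
| $I_+$ | $r+a+b$ | $q+a+c$ |
| $I_-$ | $q'+b$ | $r'+c$ |

Sort the tilings of each region by the set $K$ of positions in $(I_+\cap I_-)\setminus T'$ that are *not* crossed by a lozenge. Put
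$$
S_+=I_+\setminus(T'\cup K),\qquad S_-=I_-\setminus(T\cup K).
$$

*Below the line.* For $SC$, the trapezoid has height $p+b+c$ and dents $S_-$. For $C$, it has height $p+b+c+m$ and dents $S_-\cup T$. In both cases a tiling requires $|S_-|=p+b+c$. This means $|K|=x$, and then $|S_+|=p'+2a$. By (4), the lower count for $SC$ is the lower count for $C$ multiplied by
$$
\frac{\delta(p+b+c)}{\Delta(S_-,T)} .\tag{6}
$$

*Above the line.* For $SC$ we have the region of Lemma 1, with $n=p'$ and dents $S_+$.

For $C$, the trapezoid has height $p'+a$ and the same dents. The part of the hole above the line consists of a parallelogram standing on $T'$ and a down-pointing triangle of side $a$ whose tip is the right end of $T'$. It is enough to remove only this triangle. Since $T'$ carries no dents, the parallelogram is then filled by forced lozenges, row by row, starting at the tip. So we have the region of Lemma 1 with $m$ replaced by $0$.

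Since $S_+$ avoids $T'$, the function $\chi$ on $S_+$ is the same in the two cases. By (3), the upper count for $SC$ is the upper count for $C$ multiplied by
$$
\frac{\Delta(S_+,T)}{\delta(p'+a)\,\delta(a)} .\tag{7}
$$

In the product of (6) and (7), the contribution of $K$ cancels. Indeed, by (2) and the table,
$$
\frac{\Delta(S_+,T)}{\Delta(S_-,T)}=\frac{\Delta(I_+\setminus T',\,T)}{\Delta(I_-\setminus T,\,T)}=\frac{\delta(r+a+b)\,\delta(q+a+c)}{\delta(b)\,\delta(c)\,\delta(q'+b)\,\delta(r'+c)} .
$$
So the product of (6) and (7) is $\Lambda$ for every $K$. Summing over $K$ finishes the proof. ∎

## 4. The second cut: the triangular hole

### 4.1. A one-variable sum

Fix $M$. For an integer $N\ge0$, put
$$
Q=\tfrac12(N+M-1),\qquad J=\{-Q,-Q+1,\dots,Q\}.
$$
Let $T$ be the interval of $M$ points of $J$ that leaves $\lfloor N/2\rfloor$ points to its left and $\lceil N/2\rceil$ to its right. Put $o=0$ for even $N$ and $o=M/2$ for odd $N$. Both $T$ and $o$ depend only on the parity of $N$.

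For even $N$, the set $T$ is symmetric about $0$. For odd $N$, the point $o$ is the first point to the right of $T$, and $T\cup\{o\}$ is symmetric about $0$. In both cases,
$$
(s-o)\,\Delta(s,T)\ \text{ is an odd function of } s\in J.\tag{8}
$$

For integers $d\ge0$ and $k\in\{0,1\}$, define
$$
W(s)=\Delta(s,T)\prod_{l=1}^{d}\bigl((Q+l)^2-s^2\bigr),\qquad \mu_k(N,d)=\sum_{s\in J}\bigl(s(s-o)\bigr)^k\,W(s).
$$
Also put
$$
f(n)=\lfloor n/2\rfloor!\;(\alpha)_{\lceil n/2\rceil},\qquad F(n)=(\lfloor n/2\rfloor+M)!\;(\alpha)_{\lceil n/2\rceil},
$$
with the convention $1/f(-1)=1/f(-2)=0$.

**Lemma 3.** *For $k\in\{0,1\}$,*
$$
\mu_k(N,d)=\frac{d!}{(\alpha+k)_{d+1}}\;\rho_d(N),\qquad\text{where}\quad \rho_d(N)=\frac{F(N+2d+k)}{f(N-1-k)} .
$$

*Proof.* Both sides vanish if $N=0$, or if $N=k=1$. If $N=1$ and $k=0$, both equal $d!\,(M+d)!$. By induction on $N+d$, it remains to show that for $N\ge2$ both sides satisfy
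$$
\mu_k(N,d)-\mu_k(N-2,d)=\begin{cases}d\,(2Q+d)\,\mu_k(N,d-1),&d\ge1,\\[2pt] 2Q\,\rho_{-1}(N),&d=0.\end{cases}\tag{9}
$$

*The product.* Put $n=N+2d+k$ and $n'=N-1-k$, which have opposite parities. Then
$$
\frac{\rho_d(N)-\rho_d(N-2)}{\rho_{d-1}(N)}=\frac{F(n)}{F(n-2)}-\frac{f(n')}{f(n'-2)} .
$$
Four times the right side is
$$
\begin{cases}(n+2M)(n+M-1)-(n'+M)(n'-1),& n\text{ even},\\ (n+2M-1)(n+M)-(n'+M-1)\,n',& n\text{ odd}.\end{cases}
$$
Both expressions equal $(n-n'+M)(n+n'+2M-1)=4(\alpha+k+d)(2Q+d)$. This gives (9) for the product.

*The sum, for $d\ge1$.* In $\mu_k(N-2,d)$, the factor $(Q+d)^2-s^2$ of $W$ is replaced by $Q^2-s^2$. This vanishes at $s=\pm Q$, so we may still sum over $J$. The two factors differ by $d(2Q+d)$, which gives (9).

*The sum, for $d=0$.* The left side of (9) consists of the two terms $s=\pm Q$. With $\nu=\lfloor N/2\rfloor$, we have $\Delta(-Q,T)=(\nu)_M$ and $\Delta(Q,T)=(N-\nu)_M$. The definitions give the following values.

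| $N$ | $k$ | sum of the two terms | $\rho_{-1}(N)$ |
|---|---|---|---|
| $2\nu$ | $0$ | $2(\nu)_M$ | $(\nu)_M/Q$ |
| $2\nu$ | $1$ | $2Q^2(\nu)_M$ | $Q\,(\nu)_M$ |
| $2\nu+1$ | $0$ | $(\nu)_M+(\nu+1)_M$ | $(\nu+M-1)!/\nu!$ |
| $2\nu+1$ | $1$ | $2Q\,\nu\,(\nu+1)_M$ | $\nu\,(\nu+1)_M$ |

In each row, the third entry is $2Q$ times the fourth. ∎

### 4.2. The count

**Proposition 4.** $\tau(C)=\Phi$.

*Proof.* Put $d=(y-z)/2$ and $N=x+z$. We use only the following facts about the position of the hole:
$$
p=p'=z+d,\qquad q+q'=N,\qquad |q-q'|\le1,\qquad r=q'+d,\qquad r'=q+d .
$$
Reflection in a vertical line exchanges $(y,q,q')$ with $(z,r,r')$. It preserves these facts and the value of $\Phi$. So we may assume $d\ge0$.

Write $U\doteq V$ if $U=\kappa V$ with $\kappa$ depending only on $y,z,M$. We show that $\tau(C)\doteq\Phi$, and then find the constant by setting $x=0$.

**Cut.** Cut $C$ along the line containing the top side $T$ of its hole. The interval $I_+$ extends beyond $T$ by $r$ on the left and $q$ on the right. The interval $I_-$ extends beyond $T$ by $q'$ on the left and $r'$ on the right.

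Thus $J=I_+\cap I_-$ extends beyond $T$ by $q'$ and $q$. The set $L=I_+\setminus J$ consists of the $d$ positions just left of $J$, and $R=I_-\setminus J$ consists of the $d$ positions just right of $J$.

If lozenges cross the line at $S\subseteq J\setminus T$, the two trapezoids have dents $S\cup L$ and $S\cup T\cup R$. Their heights are $p$ and $p+M$, so $|S|=z$. By (4),
$$
\tau(C)=\sum_{S}\frac{\Delta(S\cup L)}{H(p)}\cdot\frac{\Delta(S\cup T\cup R)}{H(p+M)}\ \doteq\ \Delta(T,R)\,Z,\tag{10}
$$
where
$$
\Delta(T,R)=\frac{H(r'+M)\,H(q)}{H(r')\,H(q+M)},\qquad Z=\sum_{|S|=z}\Delta(S)^2\prod_{s\in S}\Delta(s,L\cup T\cup R).
$$
Centre the labels of $J$ at $0$, and reverse them if $q'>q$. Then $J$ and $T$ are as in Section 4.1, and $\Delta(s,L\cup T\cup R)=W(s)$. Since $W$ vanishes on $T$, we may let $S$ range over all $z$-subsets of $J$.

**Split.** For $k\in\{0,1\}$ and $i,j\ge0$, define
$$
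\varphi_{2i+k}(s)=(s-o)^k\prod_{l=1}^{i}\bigl((Q+d+l)^2-s^2\bigr),\qquad \psi_{2j+k}(s)=s^k\prod_{l=0}^{j-1}\bigl((Q-l)^2-s^2\bigr).
$$
The polynomials $\varphi_n$ and $\psi_n$ have degree $n$ and the same leading coefficient $\pm1$. Hence
$$
\Delta(S)^2=\det(\varphi_0,\dots,\varphi_{z-1})_S\,\det(\psi_0,\dots,\psi_{z-1})_S,
$$
and the Cauchy–Binet formula gives
$$
Z=\det\Bigl(\sum_{s\in J}\varphi_n(s)\,\psi_{n'}(s)\,W(s)\Bigr)_{0\le n,n'<z}.
$$
By (8), the entries with $n$ odd and $n'$ even vanish. So $Z$ is the product of the determinants of the even–even block and the odd–odd block.

Consider the entry with $n=2i+k$ and $n'=2j+k$. The products in $\varphi_n$, $\psi_{n'}$ and $W$ join up to form
$$
\prod_{l=1-j}^{d+i}\bigl((Q+l)^2-s^2\bigr),
$$
which vanishes at the $j$ outermost points at each end of $J$. The entry is therefore $\mu_k(N-2j,\,d+i+j)$. By Lemma 3, it equals
$$
\frac{(d+i+j)!}{(\alpha+k)_{d+i+j+1}}\cdot\frac{F(x+y+n)}{f(x+z-1-n')} .
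$$
The first fraction does not involve $x$. The second is a row factor times a column factor. Taking these factors out of both blocks gives
$$
Z\doteq\prod_{n=0}^{z-1}\frac{F(x+y+n)}{f(x+n)}=\frac{G(x+y+z+2M)\,E(x+y+z)}{G(x+y+2M)\,E(x+y)}\cdot\frac{G(x)\,E(x)}{G(x+z)\,E(x+z)} .
$$
Now $G(x+y+2M)=H(r+M)H(r'+M)$ and $G(x+z)=H(q)H(q')$. So (10) becomes
$$
\tau(C)\doteq\frac{G(x)\,G(x+y+z+2M)}{H(q+M)H(r+M)H(q')H(r')}\cdot\frac{E(x)\,E(x+y+z)}{E(x+y)\,E(x+z)}\doteq\Phi .
$$

**Set $x=0$.** The sum in (10) now has the single term $S=J\setminus T$. The lower dents fill the whole base and contribute $1$. The upper dents form two intervals of lengths $r$ and $q$, separated by a gap of length $M$, with $q+r=p$. Hence
$$
\tau(C)=\frac{H(q)H(r)}{H(p)}\prod_{i=M}^{M+q-1}\frac{(i+r)!}{i!}=\frac{H(q)H(r)\,H(M)\,H(p+M)}{H(p)\,H(q+M)\,H(r+M)} .
$$
This is also the value of $\Phi$ at $x=0$. Indeed, the factors $E$ then cancel, and
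$$
G(y)=H(r)H(r'),\qquad G(z)=H(q)H(q'),\qquad G(y+z+2M)=H(p+M)^2 .
$$
So the constant is $1$. ∎

Propositions 2 and 4 prove Theorem A.

## 5. Proof of Theorem B

Put $\sigma=a+b+c$. The two regions in Theorem B have the same $M$, so the factor $\Phi$ cancels from their ratio. All of $p,q,r,p',q',r'$ equal $n$. The ratio of the two factors $\Lambda$ is
$$
\frac{\delta(\sigma)}{\delta(a)\delta(b)\delta(c)}\cdot\frac{\delta(n)\,\delta(n+a+b)\,\delta(n+a+c)\,\delta(n+b+c)}{\delta(n+a)\,\delta(n+b)\,\delta(n+c)\,\delta(n+\sigma)} .
$$
For fixed $j$ we have $\delta(n+j)/\delta(n)\sim n^{mj}$. The shifts $j$ add up to $2\sigma$ in both the numerator and the denominator, so the second fraction tends to $1$.

Since $P(i,j,m)=\delta(i+j)/\bigl(\delta(i)\delta(j)\bigr)$, the first fraction equals
$$
P(a,b,m)\,P(a+b,c,m)=\frac{H(a)H(b)H(c)\,H(\sigma+m)\,H(m)^2}{H(a+m)H(b+m)H(c+m)\,H(\sigma)} .
$$
For $m=\sigma$, this is $P(a,b,c)\,P(a+b,b+c,c+a)$ by the definition of $P$. ∎

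## Appendix. The formula as printed in [1]

The first three lines of (2.1) and of (2.2) in [1] are $\Lambda$, with $\delta$ written out in terms of $H$.

For the remaining lines, [1] extends $H$ to half-integers so that $H(t+1)=\Gamma(t+1)H(t)$. Put
$$
\tilde E(n)=\frac{H(n+M)}{H(\lfloor n/2\rfloor+M/2)\,H(\lceil n/2\rceil+M/2)} .
$$
After regrouping, those lines are the first fraction of $\Phi$ multiplied by
$$
\frac{\tilde E(x)\tilde E(y)\tilde E(z)\,\tilde E(x+y+z)}{\tilde E(0)\,\tilde E(x+y)\tilde E(x+z)\tilde E(y+z)} .\tag{11}
$$
The duplication formula for the gamma function gives
$$
\frac{\tilde E(n+1)}{\tilde E(n)}=\frac{\Gamma(n+M+1)}{\Gamma(\lfloor n/2\rfloor+M/2+1)}=\frac{2^{n+M}\,\Gamma(\alpha)}{\sqrt\pi}\cdot\frac{E(n+1)}{E(n)} .
$$
So $\log\bigl(\tilde E(n)/E(n)\bigr)$ is a quadratic polynomial in $n$. Every quadratic polynomial $g$ satisfies
$$
g(x)+g(y)+g(z)+g(x+y+z)=g(0)+g(x+y)+g(x+z)+g(y+z).
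$$
We may therefore replace $\tilde E$ by $E$ in (11). Since $E(0)=1$, the result is the second fraction of $\Phi$.
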